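\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Klee's problem on hamiltonian\\ cycle permutation graphs is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cycle permutation graphs, also known as generalised prisms, are the cubic graphs that have a $2$-factor formed by two chordless circuits. In 1972 Klee asked which of them are hamiltonian. The answer is known for special families, and the orders of the non-hamiltonian ones have recently been determined, but no general criterion has been found. We show that the problem is NP-complete. In fact, it is NP-hard to distinguish hamiltonian cycle permutation graphs from those that are not even $3$-edge-colourable, the permutation snarks, and this remains true for cyclically $5$-edge-connected graphs. The proof rests on a multipole that transmits colours along several wires at once and either keeps all of them in place or shifts all of them cyclically. The same multipole yields at least $n^{n/8-o(n)}$ cyclically $5$-edge-connected permutation snarks of order $n$ for $n\equiv 2\pmod 8$.
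\end{abstract}

\section{Introduction}\label{sec:intro}

One of the simplest ways to build a cubic graph is to take two disjoint circuits of the same length and join them by a perfect matching. The resulting \emph{cycle permutation graphs} go back to Chartrand and Harary~\cite{CH}. Each of them has a Hamilton path, and each becomes $3$-edge-colourable when an arbitrary edge is removed from both circuits. Nevertheless, the Petersen graph shows that such a graph need not be hamiltonian, or even $3$-edge-colourable.

In 1972, Klee~\cite{Klee} asked which cycle permutation graphs are hamiltonian. Several partial answers are available. Ellingham~\cite{Ell} showed that every non-hamiltonian one contains a subdivision of the Petersen graph. For generalised Petersen graphs the question was settled by Bannai~\cite{Ban} and Alspach~\cite{Als}. Klee also asked for the orders in which non-hamiltonian cycle permutation graphs exist. Their list has recently been completed by Goedgebeur, Renders, and Van Overberghe~\cite{GRV}, who generated all cycle permutation graphs up to order $34$.

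Cycle permutation graphs with no $3$-edge-colouring are called \emph{permutation snarks}. They were long believed to be very restricted: Zhang conjectured that the Petersen graph is the only one that is cyclically $5$-edge-connected. Brinkmann et al.~\cite{BGHM} found twelve counterexamples of order $34$ by computer. H\"agglund and Hoffmann-Ostenhof~\cite{HH} then constructed one of each order $24k+10$ with $k\ge1$, and M\'a\v cajov\'a and \v Skoviera~\cite{MS} one of each order $n\equiv2\pmod 8$ with $n\ge34$. All permutation snarks are now known up to order $46$, see~\cite{GRV}.

For cubic graphs in general, both hamiltonicity and $3$-edge-colourability are NP-complete \cite{GJS,Hol}. The classical reductions, however, do not supply a $2$-factor with two circuits, let alone a chordless one. To the best of our knowledge, the complexity of both problems for cycle permutation graphs has been open. Our main result determines it.

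\begin{theorem}\label{thm:main}
Given a cyclically $5$-edge-connected cycle permutation graph together with its two defining circuits, it is NP-hard to distinguish the case that it is hamiltonian from the case that it is not $3$-edge-colourable. In particular, hamiltonicity and $3$-edge-colourability of cycle permutation graphs are both NP-complete.
\end{theorem}

Thus Klee's question has no answer that can be tested in polynomial time unless $\mathrm{P}=\mathrm{NP}$. Moreover, unless $\mathrm{NP}=\mathrm{coNP}$, neither the non-hamiltonian cycle permutation graphs nor the permutation snarks can be described by obstructions verifiable in polynomial time.

The difficulty in proving such a theorem is that every cycle permutation graph is nearly colourable, and the two missing edges can be placed anywhere on the two circuits. So we cannot use separate gadgets that each forbid a colouring independently of the others. We therefore start from a single global obstruction, two circuits joined by a bridge, and insert multipoles which we call switches. A switch either leaves the circuits as they are or reconnects them at many places simultaneously. We then program the switches so that the bridge can be bypassed exactly when a given Boolean formula is satisfied.

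Two of the ingredients are classical. A switch is a ring of negators, the pieces of the Petersen graph familiar from Loupekine's snarks and from Holyer's reduction~\cite{Hol}; see~\cite{MRS} for their role in small snarks. The smallest switch already occurs in permutation snarks of order $34$ found in~\cite{BGHM}. The programming uses commutators of permutations, an idea taken from Barrington's theorem on branching programs~\cite{Bar}.

Switches also show that cyclically $5$-edge-connected permutation snarks are abundant.

\begin{theorem}\label{thm:count}
For $n\equiv2\pmod 8$ there are at least $n^{n/8-o(n)}$ pairwise non-isomorphic cyclically $5$-edge-connected permutation snarks of order $n$.
\end{theorem}

Section~\ref{sec:prelim} collects definitions and basic facts. Switches are introduced and analysed in Section~\ref{sec:switch}, and Theorem~\ref{thm:main} is derived in Section~\ref{sec:main}. Section~\ref{sec:remarks} comments on the result and states two problems. The last section proves Theorem~\ref{thm:count}. None of the proofs uses a computer.

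\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{2.1. Graphs and multipoles.}
Graphs are finite, and auxiliary graphs may have parallel edges. A \emph{circuit} is a connected $2$-regular graph. In a \emph{multipole} we also allow edges with one free end, called \emph{dangling edges}. The \emph{junction} of two dangling edges replaces them with one edge between their end-vertices.

\medskip\noindent\textbf{2.2. Colourings.}
By a \emph{colouring} of a cubic graph or multipole we mean a proper $3$-edge-colouring. As colours we use the non-zero elements of $\mathbb Z_2\times\mathbb Z_2$. An assignment of these colours is proper exactly when the three colours at every vertex sum to $0$. Summing over a set of vertices gives the well-known Parity Lemma.

\begin{lemma}\label{lem:parity}
In every colouring, the colours of the edges leaving a set of vertices sum to $0$.
\end{lemma}

A cubic graph is colourable if and only if it has a $2$-factor whose circuits are all even. In particular, hamiltonian cubic graphs are colourable. The Petersen graph is not colourable. We use it in the following form: take a hexagon, join each of the three pairs of opposite vertices to a new vertex, and join the three new vertices to one further vertex.

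\medskip\noindent\textbf{2.3. Cycle permutation graphs.}
A \emph{cycle permutation graph} is a cubic graph with a $2$-factor consisting of two chordless circuits. We regard this $2$-factor as fixed. Its circuits are the \emph{rims}, and the remaining edges are the \emph{spokes}.

A graph is \emph{cyclically $5$-edge-connected} if the removal of at most four edges never leaves two components that both contain a circuit. Suppose that a cycle permutation graph has $m$ spokes. A set $X$ of spokes is a \emph{block} if $2\le|X|\le m-2$ and the ends of these spokes are consecutive on each rim. The complement of a block is again a block.

\begin{lemma}\label{lem:block}
A cycle permutation graph with at least five spokes and no block is cyclically $5$-edge-connected.
\end{lemma}

\begin{proof}
Otherwise the vertex set splits into two parts, each inducing a subgraph with a circuit, with at most four edges between them. If one part contains a whole rim, then the other part is contained in the second rim. As it contains a circuit, it is the entire second rim, and the cut consists of at least five spokes. Hence both rims meet both parts. The cut then consists of exactly two edges of each rim and contains no spoke. The spokes within one part therefore have consecutive ends on each rim. Each part contains a circuit and so at least two spokes. We have found a block, a contradiction.
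\end{proof}

\noindent\textbf{2.4. Satisfiability.}
An instance of \textsc{Positive 1-in-3 Sat} consists of Boolean variables $x_1,\dots,x_N$ and $M\ge1$ triples of variables, called \emph{clauses}. An assignment is \emph{satisfying} if exactly one variable in each clause has value $1$. Deciding whether a satisfying assignment exists is NP-complete; see Schaefer~\cite{Sch} and \cite[Problem~LO4]{GJ}.

\section{Switching theorems}\label{sec:switch}

In this section we construct cycle permutation graphs whose colourability depends only on how a pair of circuits can be reconnected. Proposition~\ref{prop:switch} describes a single switch, and Theorems~\ref{thm:scheme} and~\ref{thm:conn} deal with the graphs assembled from switches.

A \emph{cell} is the cubic multipole on the vertices $v_1,\dots,v_8$ that consists of the paths $v_1v_2v_3$ and $v_4v_5v_6v_7$, the four edges
\[
v_1v_6,\qquad v_2v_4,\qquad v_3v_7,\qquad v_8v_5,
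\]
which we call its \emph{spokes}, and six dangling edges:
\[
a \text{ at } v_1,\qquad c\text{ at }v_3,\qquad b\text{ and }d\text{ at }v_8,\qquad c'\text{ at }v_4,\qquad d'\text{ at }v_7.
\]
The vertices $v_1,\dots,v_7$ form a negator, and the next lemma is a form of its usual colouring rule. When a colouring is given, we denote the colour of an edge by the name of the edge.

\begin{lemma}\label{lem:cell}
Every colouring of a cell satisfies one of the following conditions:
\begin{itemize}
\item[{\rm(A)}] $c'+d'=0$ and $c+d=a+b$;
\item[{\rm(B)}] $c'+d'=a$ and $c+d=b$.
\end{itemize}
In particular, if $c=d$, then $c'=d'$ and $a=b$.
\end{lemma}

\begin{proof}
The hexagon $v_2v_3v_7v_6v_5v_4$ has opposite pairs $\{v_2,v_6\}$, $\{v_3,v_5\}$, and $\{v_7,v_4\}$. The colours of the edges leaving the hexagon at these pairs sum to $a$, $b+c+d$, and $c'+d'$, respectively. By Lemma~\ref{lem:parity}, these three elements sum to $0$. If none of them were $0$, they would extend the colouring of the hexagon and its six outgoing edges to a colouring of the Petersen graph. Since $a\ne0$, either $c'+d'=0$, which gives~(A), or $b+c+d=0$, which gives~(B). Finally, if $c=d$, then (B) is impossible because $b\ne0$.
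\end{proof}

Let $k\ge4$ be even. Take $k$ cells indexed by $j\in\mathbb Z_k$, with vertices $v_i^j$ and dangling edges $a_j,b_j,c_j,d_j,c'_j,d'_j$. For each $j$ perform the junction of $c'_j$ with $c_{j+1}$ and of $d'_j$ with $d_{j+1}$. The resulting multipole is the \emph{switch} $S_k$. It has $8k$ vertices, and its dangling edges are $a_j$ and $b_j$ for $j\in\mathbb Z_k$. It contains the paths
\begin{align*}
P_j&=v_1^j\,v_2^j\,v_3^j\,v_4^{j-1}v_5^{j-1}v_6^{j-1}v_7^{j-1}v_8^j,\\
Q_j&=v_1^j\,v_2^j\,v_4^j\,v_3^{j+1}v_7^{j+1}v_6^{j+1}v_5^{j+1}v_8^{j+1}.
\end{align*}
The path $P_j$ leads from $a_j$ to $b_j$, while $Q_j$ leads from $a_j$ to $b_{j+1}$.

\begin{proposition}\label{prop:switch}
The switch $S_k$ has the following properties.
\begin{itemize}
\item[{\rm(i)}] Each of the families $(P_j)_{j\in\mathbb Z_k}$ and $(Q_j)_{j\in\mathbb Z_k}$ partitions the vertex set.
\item[{\rm(ii)}] The non-dangling edges outside the paths $P_j$ are the spokes of the cells, and the spokes of cell $j$ join $P_j$ to $P_{j+1}$.
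\item[{\rm(iii)}] In every colouring, $a_j=b_j$ for all $j$, or $a_j=b_{j+1}$ for all $j$.
\end{itemize}
\end{proposition}

\begin{proof}
Each subscript $1,\dots,8$ occurs exactly once in $P_j$ and exactly once in $Q_j$, which gives~(i). Statement~(ii) is immediate from the definitions.

For (iii), put $f_j=c_j+d_j$, so that $c'_j+d'_j=f_{j+1}$. By Lemma~\ref{lem:cell}, $f_j=0$ implies $f_{j+1}=0$ and $a_j=b_j$. So if some $f_j$ vanishes, then all of them do, and $a_j=b_j$ for all $j$. If no $f_j$ vanishes, then every cell satisfies~(B), and $a_j=f_{j+1}=b_{j+1}$ for all $j$.
\end{proof}

Next we describe how switches are placed on two circuits. A \emph{scheme} consists of the following data.
\begin{itemize}
\item A graph $D$ formed by two disjoint circuits $R$ and $B$ and an edge $zz'$, where $z$ lies on $R$ and $z'$ lies on $B$. The vertices other than $z$ and $z'$ are called \emph{sites}.
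\item For each site $s$, a labelling of the two edge-ends at $s$ by $s^-$ and $s^+$.
\item A partition of the sites into one or more cyclic sequences $\tau_0,\dots,\tau_N$, called \emph{rounds}. Each round has even length at least $4$, and its sites lie alternately on $R$ and on $B$.
\end{itemize}
The order of sites in a round need not be related to their order on the circuits.

The \emph{expansion} $G$ of the scheme is obtained by replacing every round $(s_0,\dots,s_{k-1})$ with its own copy of $S_k$. More precisely, we delete the sites of the round and attach $s_j^-$ to $v_1^j$ and $s_j^+$ to $v_8^j$, where they take the place of $a_j$ and $b_j$. Thus the site $s_j$ is replaced with the path $P_j$, and the edges of $D$ can be regarded as edges of $G$. By Proposition~\ref{prop:switch}(i) and~(ii), $G$ is a cycle permutation graph whose rims arise from $R$ and $B$. If there are $\sigma$ sites, then $G$ has order $8\sigma+2$.

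A \emph{state} is a vector $x=(x_0,\dots,x_N)\in\{0,1\}^{N+1}$. It determines a $2$-regular graph $F_x$ as follows. Start with $R\cup B$. For every round $\tau_\nu=(s_0,\dots,s_{k-1})$ with $x_\nu=1$, delete its sites and, for each $j\in\mathbb Z_k$, \emph{link} $s_j^-$ to $s_{j+1}^+$, that is, attach both edge-ends to a common new vertex. The rounds with $x_\nu=0$ are left unchanged.

\begin{theorem}\label{thm:scheme}
Let $G$ be the expansion of a scheme.
\begin{itemize}
\item[{\rm(i)}] $G$ is colourable if and only if $z$ and $z'$ lie on the same circuit of $F_x$ for some state $x$.
\item[{\rm(ii)}] If $F_x$ is a single circuit for some state $x$, then $G$ is hamiltonian.
\end{itemize}
\end{theorem}

\begin{proof}
Take a colouring of $G$ and restrict it to the edges of $D$. By Proposition~\ref{prop:switch}(iii), there is a state $x$ such that at every vertex of $F_x$ other than $z$ and $z'$ the two edges have the same colour. The two edges of $F_x$ at $z$ have different colours. Hence the circuit of $F_x$ through $z$ must contain $z'$.

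Conversely, let $x$ be any state. Take the edges of $R\cup B$, all paths $P_j$ in the switches with $x_\nu=0$, and all paths $Q_j$ in the switches with $x_\nu=1$. By Proposition~\ref{prop:switch}(i), they form a $2$-factor of $G$. It arises from $F_x$ by replacing each vertex other than $z$ and $z'$ with a path on eight vertices. If $z$ and $z'$ lie on the same circuit of $F_x$, then all circuits of this $2$-factor are even, so $G$ is colourable. If $F_x$ is a single circuit, the $2$-factor is a Hamilton circuit.
\end{proof}

To control cyclic connectivity we need to know that a block cannot split a switch.

\begin{lemma}\label{lem:split}
Let $G$ be a cycle permutation graph with at least five spokes.
\begin{itemize}
\item[{\rm(i)}] Suppose that $G$ contains a cell whose paths $v_1v_2v_3$ and $v_4v_5v_6v_7$ lie on different rims. Then no block is contained in $\{v_1v_6,v_2v_4,v_3v_7\}$.
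\item[{\rm(ii)}] Suppose that $G$ contains a switch whose paths $P_j$ lie alternately on the two rims. Then every block contains all spokes of the switch or none of them.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The ends of such a block on one rim would be $\{v_1,v_2\}$, $\{v_2,v_3\}$, or $\{v_1,v_2,v_3\}$. Its ends on the other rim would be $\{v_4,v_6\}$, $\{v_4,v_7\}$, or $\{v_4,v_6,v_7\}$. None of the latter sets is consecutive.

(ii) Let $X$ be a block and let $Y$ be the complementary block. Mark each spoke and both of its ends with the block that contains it. The mark changes exactly twice along each rim.

We first show that it changes at most once along each path $P_j$. Otherwise one of the blocks, say $X$, has all its ends on that rim among the six inner vertices of $P_j$. The spokes at these vertices lead to
\[
v_4^j,\ v_7^j\ \text{ on }P_{j+1}\qquad\text{and}\qquad v_1^{j-1},\ v_2^{j-1},\ v_3^{j-1},\ v_8^{j-1}\ \text{ on }P_{j-1}.
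\]
As $k\ge4$, the paths $P_{j-1}$ and $P_{j+1}$ are disjoint subpaths of the other rim. So the only rim edges between the listed vertices are $v_1^{j-1}v_2^{j-1}$ and $v_2^{j-1}v_3^{j-1}$. Since $X$ has at least two spokes and their ends are consecutive, these ends all belong to $\{v_1^{j-1},v_2^{j-1},v_3^{j-1}\}$. This contradicts~(i).

Now let $p,q,r,s$ be the spokes of cell $j$ at $v_1^j,v_2^j,v_3^j,v_8^j$, respectively. They appear in the order $p,q,r,s$ along $P_j$ and in the order $q,s,p,r$ along $P_{j+1}$. Suppose that they do not all have the same mark. Looking at $P_j$, we see that the spokes marked like $p$ form one of the sets $\{p\}$, $\{p,q\}$, $\{p,q,r\}$. None of these is an initial or a final segment of $q,s,p,r$, so the mark changes twice along $P_{j+1}$, which is impossible.

Hence the mark is constant on every cell. Both ends of $P_j$ belong to cell $j$, so the mark is constant on $P_j$ as well. Since $P_j$ meets the cells $j-1$ and $j$, the mark is constant on the whole switch.
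\end{proof}

Two rounds \emph{interlace} if there are four sites on $R$ that, in their cyclic order on $R$, belong alternately to the two rounds.

\begin{theorem}\label{thm:conn}
If every two rounds of a scheme interlace, then its expansion is cyclically $5$-edge-connected.
\end{theorem}

\begin{proof}
Suppose that the expansion has a block $X$. By Lemma~\ref{lem:split}(ii), the spokes of each switch lie all in $X$ or all in its complement. Two switches cannot lie on different sides, because their rounds interlace while the ends of $X$ are consecutive on each rim. Therefore $X$ or its complement is contained in $\{zz'\}$, contrary to the definition of a block. Lemma~\ref{lem:block} now applies.
\end{proof}

\section{Main result}\label{sec:main}

We first express satisfiability by a product of transpositions and then realise this product by a scheme.

Let $T$ be a finite set of \emph{tracks}, each of them either red or blue. A \emph{gate} $[p,q]_\nu$ consists of two tracks $p$ and $q$ of different colours and an index $\nu\in\{0,\dots,N\}$. In a state $x\in\{0,1\}^{N+1}$ the gate acts on $T$ as the transposition $(p\;q)$ if $x_\nu=1$, and as the identity if $x_\nu=0$. A \emph{program} is a sequence of gates, applied from left to right.

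\begin{lemma}\label{lem:program}
Given an instance of \textsc{Positive 1-in-3 Sat} with $N$ variables and $M$ clauses, one can construct in polynomial time a program with $4N+24M+8$ gates and three distinguished tracks $0,\alpha,\beta$, where $0$ is red and $\alpha$ is blue, such that the following hold.
\begin{itemize}
\item[{\rm(i)}] If $x_0=1$ and $(x_1,\dots,x_N)$ is a satisfying assignment, then the program acts as a $3$-cycle on $\{0,\alpha,\beta\}$ and fixes all other tracks. In every other state it acts as the identity.
\item[{\rm(ii)}] Each index occurs in an even number of gates, at least four.
\item[{\rm(iii)}] For any two indices $\mu<\nu$, the gates involving the track $0$ contain a subsequence with indices $\mu,\nu,\mu,\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
The tracks are $0,1,\dots,M$, two further tracks $i'$ and $i''$ for each $i\in\{1,\dots,M\}$, and $\alpha$ and $\beta$. Gates will use only the pairs
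\[
\{i-1,i\},\quad\{i,i'\},\quad\{i',i''\}\quad(1\le i\le M),\qquad\{0,\alpha\},\qquad\{M,\beta\}.
\]
These are the edges of a tree. Colour its vertices properly with red and blue so that $0$ is red.

If the $i$-th clause is $(x_\lambda,x_\mu,x_\nu)$, put
\[
W_i=[i-1,i]_\lambda\;[i-1,i]_\mu\;[i-1,i]_\nu\;[i,i']_\lambda\;[i',i'']_\mu\;[i,i']_\lambda .
\]
Follow a token that enters $W_i$ on the track $i-1$. If an even number of the three variables equal~$1$, it leaves on $i-1$. Otherwise it is on $i$ after three gates. The last three gates then move it to $i''$ if $x_\lambda=x_\mu=1$, and leave it on $i$ in all other cases. Hence the token leaves on $i$ if the clause is satisfied, and on $i-1$ or $i''$ if it is not. The latter two tracks do not occur in $W_{i+1},\dots,W_M$. It follows that
\[
W=W_1W_2\cdots W_M
\]
sends $0$ to $M$ if and only if all clauses are satisfied.

Let $\overline W$ be $W$ written backwards, so that it acts as the inverse of $W$. Put
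\[
V=[0,\alpha]_0\;W\;[M,\beta]_0\;\overline W .
\]
If $x_0=0$, then $V$ acts as the identity. Let $x_0=1$, and let $p$ be the track that $W$ sends to $M$. As $W$ fixes $\alpha$ and $\beta$, we have $p\notin\{\alpha,\beta\}$, and $V$ acts as the product of $(0\;\alpha)$ and $(p\;\beta)$. If $p\ne0$, these transpositions are disjoint and $VV$ acts as the identity. If $p=0$, then $V$, and hence also $VV$, acts as a $3$-cycle on $\{0,\alpha,\beta\}$. So $VV$ has property~(i).

Finally, let
\[
U=[0,\alpha]_0\,[0,\alpha]_0\;[0,\alpha]_1\,[0,\alpha]_1\cdots[0,\alpha]_N\,[0,\alpha]_N ,
\]
which always acts as the identity. The program $UUVV$ has properties (i)--(iii) and consists of $4(N+1)+2(12M+2)$ gates.
\end{proof}

A switch performs one long cyclic shift, whereas an index of the program controls many separate transpositions. In the following proof we merge these transpositions into a single round by means of an auxiliary path.

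\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given an instance of \textsc{Positive 1-in-3 Sat}, take the program from Lemma~\ref{lem:program}. We build a scheme with one round $\tau_\nu$ for each index $\nu\in\{0,\dots,N\}$.

Represent each track by a path drawn from left to right, with a dangling edge at either end. Its vertices are obtained by going through the program in order. Each gate appends two consecutive sites $u,u'$ to its red track, with $u$ to the left of $u'$, and one site $w$ to its blue track. At each such site $s$ the left edge-end is $s^-$ and the right one is $s^+$.

Fix an index $\nu$ and suppose that it occurs in $t$ gates; recall that $t$ is even and $t\ge4$. Let $u_i,u'_i,w_i$ be the sites of the $i$-th of these gates. Add a new path $y_1y_2\dots y_t$, the \emph{hub} of $\nu$, again drawn from left to right and with a dangling edge at either end. For $i<t$ the left edge-end at $y_i$ is $y_i^-$ and the right one is $y_i^+$. At the last site we reverse the labels: the left edge-end is $y_t^+$ and the right one is $y_t^-$. Define
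\[
\tau_\nu=(y_1,u_1,w_1,u'_1,\;y_2,u_2,w_2,u'_2,\;\dots,\;y_t,u_t,w_t,u'_t).
\]

Join the red tracks and a new vertex $z$ end to end into a circuit $R$. In the same way join the blue tracks, the hubs, and a new vertex $z'$ into a circuit $B$, and add the edge $zz'$. Only one condition is imposed on this step. Exactly two of the tracks $0,\alpha,\beta$ have the same colour. We require that their circuit traverses one of them from left to right and the other from right to left.

The sites of each round lie alternately on $B$ and $R$, so we have defined a scheme. Let $G$ be its expansion. There are four sites per gate, so $G$ has order $32(4N+24M+8)+2$. The graph and its rims can be constructed in polynomial time. By Lemma~\ref{lem:program}(iii), any two rounds interlace, and by Theorem~\ref{thm:conn} the graph $G$ is cyclically $5$-edge-connected.

For a state $x$, let $\pi_x$ denote the permutation of the tracks produced by the program.

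\medskip\noindent
Claim 1. \emph{In $F_x$, the tracks and hubs are rearranged into the following disjoint paths, with no edge left over: for each track $p$, a path from the left end of $p$ to the right end of $\pi_x(p)$, and for each hub, a path between its two ends.}

\medskip\noindent
Proof of Claim 1. If $x_\nu=0$, nothing changes at the sites of $\tau_\nu$. Let $x_\nu=1$. Then the following pairs of edge-ends are linked, with subscripts taken modulo $t$:
\[
\{u_i^-,w_i^+\},\qquad\{w_i^-,(u'_i)^+\},\qquad\{y_i^-,u_i^+\},\qquad\{(u'_i)^-,y_{i+1}^+\}.
\]
By the first two links, a path that reaches the $i$-th gate from the left on one of its tracks continues to the right on the other track. This is precisely the action of the gate. The edge $h_i=u_iu'_i$ is cut out of its track, and by the last two links it now connects $y_i^-$ with $y_{i+1}^+$.

Write $e_i=y_iy_{i+1}$ for $1\le i<t$. The ends of $e_i$ are $y_i^+$ and $y_{i+1}^-$ if $i\le t-2$, while the ends of $e_{t-1}$ are $y_{t-1}^+$ and $y_t^+$. Entering the hub from the left, at $y_1^-$, we therefore traverse the edges
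\[
h_1,\,e_2,\,h_3,\,\dots,\,e_{t-2},\,h_{t-1},\quad e_{t-1},\quad h_{t-2},\,e_{t-3},\,\dots,\,h_2,\,e_1,\quad h_t
\]
and leave through $y_t^-$, which is the right end of the hub. This path contains every $e_i$ and every $h_i$. Claim~1 follows.

\medskip\noindent
Claim 2. \emph{If $\pi_x$ is the identity, then $z$ and $z'$ lie on different circuits of $F_x$. If $\pi_x$ is a $3$-cycle on $\{0,\alpha,\beta\}$, then $F_x$ is a single circuit.}

\medskip\noindent
Proof of Claim 2. If $\pi_x$ is the identity, the paths of Claim~1 join the same pairs of ends as the original tracks and hubs. So $F_x$ consists of two circuits, one through $z$ and one through~$z'$.

Now let $\pi_x$ be a $3$-cycle on $\{0,\alpha,\beta\}=\{p,q,r\}$, where $p$ and $q$ have the same colour. Interchanging the names of $p$ and $q$ if necessary, we may assume that $\pi_x$ maps $p\mapsto q\mapsto r\mapsto p$. Denote the left and right ends of a track by the subscripts $L$ and $R$. Since $p$ and $q$ are traversed in opposite directions, removing the tracks $p,q,r$ from $R\cup B$ leaves three paths, which join
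\[
p_L\text{ to }q_L,\qquad p_R\text{ to }q_R,\qquad r_L\text{ to }r_R.
\]
All other tracks are fixed by $\pi_x$. By Claim~1, $F_x$ is therefore the union of three paths with these same pairs of ends and three paths joining $p_L$ to $q_R$, $q_L$ to $r_R$, and $r_L$ to $p_R$. The six paths form one circuit, which visits the ends in the order $p_L,q_R,p_R,r_L,r_R,q_L$. This proves Claim~2.

\medskip
If the instance has a satisfying assignment, extend it by $x_0=1$. Then $F_x$ is a single circuit by Lemma~\ref{lem:program}(i) and Claim~2, and $G$ is hamiltonian by Theorem~\ref{thm:scheme}(ii). If there is no satisfying assignment, then $\pi_x$ is the identity in every state. In this case $G$ is not colourable, by Claim~2 and Theorem~\ref{thm:scheme}(i).

This proves the first assertion of the theorem. Hamiltonian cubic graphs are colourable, so the same reduction shows that each of the two properties is NP-hard to decide. Both problems clearly belong to NP.
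\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

The order of the graph constructed above is linear in $N+M$. Consequently, an algorithm deciding hamiltonicity or colourability of cycle permutation graphs of order $n$ in time $2^{o(n)}$ would solve \textsc{Positive 1-in-3 Sat} in time $2^{o(N+M)}$.

Our construction always produces rims of odd length. This is unavoidable for colourings, because even rims form an even $2$-factor. For Hamilton circuits, the case of even rims requires a different obstruction.

\medskip\noindent\textbf{Problem 1.} Is hamiltonicity NP-complete for cycle permutation graphs with rims of even length?

\medskip
Every cell contains a $5$-circuit, so Theorem~\ref{thm:main} says nothing about higher girth or higher cyclic connectivity. We know of no permutation snark of girth at least $6$; see~\cite{GRV} for computational results.

\medskip\noindent\textbf{Problem 2.} Can hamiltonicity of cyclically $6$-edge-connected cycle permutation graphs be decided in polynomial time?

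\medskip
All graphs constructed in this paper have order $2\pmod 8$. The question of Brinkmann et al.~\cite[Problem~1]{BGHM} whether every permutation snark has such an order is left open.

\section{Counting permutation snarks}\label{sec:count}

A scheme with a single round has just two states. To make its expansion uncolourable it is enough to fix the positions of four sites, and the others can be arranged at will.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $n\equiv2\pmod8$ and $n\ge50$. Write $n=8k+2$ or $n=8k+10$ with $k\ge6$ even.

Consider schemes with one round $(s_0,\dots,s_{k-1})$ of the following form. The circuit $R$ passes through $s_0,z,s_2$ and then through $s_4,s_6,\dots,s_{k-2}$ in an arbitrary order. The circuit $B$ passes through $s_1,s_3,z'$ and then through $s_5,s_7,\dots,s_{k-1}$ in an arbitrary order. The edges $zs_0$ and $zs_2$ end in $s_0^-$ and $s_2^-$, and the edge $s_1s_3$ has ends $s_1^+$ and $s_3^+$. At each other site $s$, the circuit enters through $s^-$ when traversed in the stated direction. There are $\bigl((k/2-2)!\bigr)^2$ choices of the two orders.

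If $n=8k+2$, let $G$ be the expansion of such a scheme. If $n=8k+10$, obtain $G$ from the expansion by inserting one extra cell, as follows. Subdivide the edge $a_4$ with $v_1,v_2,v_3$ in this order, so that $v_3$ is adjacent to $P_4$. Subdivide the edge $b_4$ with $v_8$, and the rim edge between $P_3$ and $z'$ with $v_4,v_5,v_6,v_7$ in this order. Then add the four spokes of the cell. The edges $c$ and $d$ of the extra cell now serve as $a_4$ and $b_4$. In both cases $G$ is a cycle permutation graph of order $n$.

Suppose that $G$ has a colouring, and apply Proposition~\ref{prop:switch}(iii). The two rim edges at $z$ are $a_0$ and $a_2$, while $b_1$ and $b_3$ are the same edge. If $a_j=b_{j+1}$ for all $j$, then $a_0=b_1=b_3=a_2$, a contradiction. So $a_j=b_j$ for all $j$. If the extra cell is present, it has $c=d$ and hence $a=b$, by Lemma~\ref{lem:cell}. Following the rim from $z$ back to $z$ we again obtain $a_0=a_2$. Thus $G$ is a permutation snark.

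Suppose next that $G$ has a block. By Lemma~\ref{lem:split}(ii), after passing to the complement if necessary, we obtain a block $X$ containing no spoke of the switch. Both rim neighbours of $z$ belong to the switch, so $zz'\notin X$. Hence the extra cell is present and $X$ consists of some of its spokes. On their rim, $v_8$ is separated from $v_1,v_2,v_3$ by vertices of the switch in both directions, so $v_8v_5\notin X$. This contradicts Lemma~\ref{lem:split}(i). By Lemma~\ref{lem:block}, $G$ is cyclically $5$-edge-connected.

It remains to bound the number of choices that give a graph isomorphic to a fixed graph $H$. For each such choice fix an isomorphism from $G$ to $H$, and record the image of the union of the rims and the image of the ordered pair $(v_1^0,v_2^0)$. There are at most $2^{3n/2}\cdot3n$ possible records. A record determines the image of $P_0$, vertex by vertex. Once the image of $P_j$ is known, the spokes of cell $j$ determine the images of $v_4^j,\dots,v_7^j$, and following the rim we find the image of $P_{j+1}$. So the record determines the images of all the paths $P_j$, and with them both chosen orders. The number of isomorphism classes is therefore at least
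\[
\frac{\bigl((k/2-2)!\bigr)^2}{3n\cdot2^{3n/2}} .
\]
As $k=n/8-O(1)$, Stirling's formula shows that this is $n^{n/8-o(n)}$.
\end{proof}

\end{document}
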